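\documentclass{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\N{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\M{{\mathfrak M}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lead}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Jumping loci of absolute Hodge classes of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a translated subgroup theorem for cycle classes. Consider a quasiprojective manifold whose compactification has zero first Betti number. The rank one local systems of finite order whose cohomology contains a given number of independent absolute Hodge classes are the torsion points of a finite Boolean combination of translated subtori. This holds in every dimension and codimension, with no restriction on the orders. In particular, Picard numbers of congruence covers are polynomial periodic. The proof uses the polytopes of the Hodge filtration as a Markov partition for the crystalline Frobenius.
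\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected non-singular complex quasiprojective variety and let $\chi\in\Char\pi_1(X)$ be a character of finite order. The cohomology of the local system $L_\chi$ is an eigenspace in the cohomology of a cyclic cover $Y\to X$. The jumping loci of its dimension are finite unions of torsion translates of subtori (cf. \cite{Arapura}, \cite{BW}). The jumping loci of its Hodge numbers are finite unions of polytopes, by Libgober \cite{Libgober} and Budur \cite{Budur}. Results of this kind imply that the Betti and Hodge numbers of congruence covers are polynomial periodic (cf. \cite{SA}, \cite{Budur}).

The purpose of this paper is to describe the characters which carry cycles. Denote by $\A^k(Y)\subset H^{2k}(Y,\QQ(k))$ the space of restrictions of absolute Hodge classes \cite{DMOS} from a non-singular compactification of $Y$. Let $\A^k(X,L_\chi)$ be the part of $\A^k(Y)\otimes\CC$ lying in $H^{2k}(X,L_\chi)$. Classes of algebraic cycles are absolute Hodge, and the Hodge conjecture predicts the converse. The space $\A^1(Y)$ is spanned by divisors, and we call its dimension the Picard number of $Y$.

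Consider first the complement to four general lines in $\PP^2$, whose congruence covers are open parts of Fermat surfaces. A character is a quadruple of roots of unity with product $1$. If none of them is $1$, the eigenspace is a line, so it is algebraic exactly when all Galois conjugates of $\chi$ lie in the polytope $h^{1,1}=1$. By Aoki \cite{Aoki}, up to permutations and finitely many exceptions, the solutions are
$$(a,a^{-1},b,b^{-1}),\quad (a,-a,a^{-2},-1),\quad (a,-a,-a^2,a^{-4}),\quad (a,\zeta_3a,\zeta_3^2a,a^{-3}).$$
Once the eigenspaces have higher dimension, the existence of cycles is a condition on periods, and the Hodge numbers do not decide it. Nevertheless the answer always has this shape.

\begin{theorem}\label{main}
Assume that $H^1(\bar X,\QQ)=0$ for a non-singular compactification $\bar X$ of $X$. For all $k$ and $l$ the set
$$\{\chi\in\Char\pi_1(X)\ \text{of finite order}\mid\dim\A^k(X,L_\chi)\ge l\}$$
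is the set of torsion points of a Boolean combination of finitely many torsion translates of subtori.
\end{theorem}

This is deduced from a description of the classes themselves, valid for every $X$. Let $T=(\CC^*)^r$ and $\hat T=\Char\pi_1(T)$. Given $f=(f_1,\dots,f_r):X\to T$, we regard the elements of $\hat T$ as characters of $\pi_1(X)$. They are trivial on the fibers of $f$.

\begin{theorem}\label{fibers}
For any $f:X\to T$ there are a finite set $\Sigma\subset T$ and a finite union $\Theta$ of proper algebraic subgroups of $\hat T$ with the following property. If $\chi\notin\Theta$ has finite order, then $\A^k(X,L_\chi)$ is spanned by the Gysin images of absolute Hodge classes on resolutions of the components of $f^{-1}(\Sigma)$.
\end{theorem}

\begin{corollary}\label{periodic}
a) For any $f:X\to T$, let $X_N$ be the cover $y_1^N=f_1,\dots,y_r^N=f_r$. Then $\dim\A^k(X_N)$ is a polynomial in $N$ with periodic coefficients. In particular this holds for the Picard number of $X_N$.

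b) Let $X$ be as in theorem \ref{main}, with $\dim X\le4$. For all but finitely many $\chi$ of finite order, $\A^k(X,L_\chi)$ is spanned by algebraic classes.
\end{corollary}

The closest earlier work concerns Mordell--Weil groups, that is, divisors on varieties fibered over the base of the tower. Ranks in special Kummer towers were bounded in \cite{Fastenberg} and \cite{Berger}. The recent preprint \cite{MW} treats abelian extensions of function fields with restricted ramification. It shows, among other things, that the points of an abelian variety over $\CC(t)$ in the Kummer tower are defined at a finite level. Twists by general characters are also used in \cite{LS} and \cite{Ji} to obtain large monodromy when the variety moves in a family. Here the variety is fixed and arbitrary.

The idea of the proof is as follows. Multiplication by a prime $p$ maps each polytope of \cite{Libgober} onto a union of polytopes. Modulo $p$, the divided Frobenius from the exponent $\alpha$ to the exponent $p\alpha$ depends only on the two polytopes involved. Hence a Galois invariant class is transported by a finite automaton which reads the digits of $\alpha$ in base $p$. The class must remain in the Hodge filtration, and after a reduction step this forbids a transition from each state. The surviving exponents then have measure zero, whereas Galois orbits of characters equidistribute.

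Several ingredients have precedents. The compatibility of Frobenius with integral shifts of exponents goes back to Dwork \cite{Dwork}. The method of Deligne and Illusie \cite{DI} was applied to jumping loci by Pink and Roessler \cite{PR}. The use of the distribution of digits recalls Ferrero and Washington \cite{FW}.

Section \ref{polytopes} compares the Hodge filtrations of different polytopes, and section \ref{frobenius} contains the argument modulo $p$. The theorems are proved in section \ref{translated}, and the last section gives examples. We do not treat characters varying in $\Char\pi_1(\bar X)$, nor Hodge classes which are not absolute Hodge, should these exist.

\section{Hodge filtrations of local systems on different polytopes}\label{polytopes}

A sequence of torsion characters $\chi_i\in\hat T$ is called \emph{generic} if, for each $\gamma\ne0$ in $\pi_1(T)$, one has $\chi_i(\gamma)\ne1$ for large $i$. The order of $\chi_i(\gamma)$ then tends to infinity. We use three facts.

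\begin{itemize}
\item A set of torsion characters either lies in a finite union of proper algebraic subgroups or contains a generic sequence.
\item The torsion points of a proper Zariski closed subset of $\hat T$ lie in finitely many proper algebraic subgroups (cf. \cite{Laurent}). So a generic sequence, with all its Galois conjugates, eventually avoids such a subset.
\item The orbits of a generic sequence under the Galois group of a fixed number field equidistribute in the compact torus. This follows from Weyl's criterion and the bound for Gauss sums.
\end{itemize}

In this section and the next, $f:X\to T$ is \emph{proper}, $r\ge1$ and $n=\dim X$. Let $\bar X$ be a non-singular projective compactification such that $D=\bigcup D_j=\bar X-X$ has simple normal crossings. Let $\nu_j\in\ZZ^r$ be the vector of orders of $f_1,\dots,f_r$ along $D_j$. It is non-zero because $f$ is proper.

A \emph{polytope} will mean a connected component of the complement in $\RR^r$ to the walls $\langle x,\nu_j\rangle\in\ZZ$ and $x_j\in\ZZ$. There are finitely many polytopes modulo $\ZZ^r$. For a polytope $\Delta$ put
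$$\cL_\Delta=\cO_{\bar X}\Big(\sum\lfloor\langle x,\nu_j\rangle\rfloor D_j\Big)\qquad(x\in\Delta).$$

Let $\Pol_m$ be the admissible variation of mixed Hodge structure on $T$ formed by the polynomials of degree $\le m$ in symbols $\lambda_1,\dots,\lambda_r$. Here $\nabla\lambda_j=d\log t_j$, and $F^q$ is spanned by the monomials of degree $\ge q$. Taking the part of degree $m$ gives a map $\lead:\Pol_m\to\Sym^m$, where $\Sym^m$ is constant of type $(m,m)$. Consider the filtered complexes
$$C_m(\Delta,s)=\Big(\Omega^\bullet_{\bar X}(\log D)\otimes\cL_\Delta\otimes\Pol_m,\ \nabla+\sum s_j\,d\log f_j\Big).$$
Their graded pieces do not depend on $s$. For $h\in\ZZ^r$, multiplication by $f^h=\prod f_j^{h_j}$ is a filtered isomorphism
\begin{equation}\label{shift}
C_m(\Delta,s)\cong C_m(\Delta-h,s-h).
\end{equation}
For rational $\alpha\in\Delta$ we also write $\alpha$ for the character $\exp(-2\pi i\alpha)$. As in \cite{Libgober}, $\cL_\Delta$ is the Deligne extension of $L_\alpha$. Thus $C_m(\Delta,\alpha)$ computes $H^*(X,L_\alpha\otimes\Pol_m)$ with its Hodge filtration, and its spectral sequence degenerates at $E_1$ (cf. \cite{Saito}).

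By the decomposition theorem \cite{Saito}, $Rf_*\QQ=\bigoplus M^d[-d]$ with $M^d$ semisimple and perverse. Fix $k$ and write
$$M^{2k}\otimes\CC=\bigoplus_P P\otimes H_P .$$
Here the $P$ are distinct simple perverse sheaves underlying polarizable complex Hodge modules, and the $H_P$ are complex Hodge structures. Put $H(P,\chi)=H^0(T,P\otimes L_\chi)$. By generic vanishing \cite{GL}, outside a proper Zariski closed subset of $\hat T$,
\begin{equation}\label{decomp}
H^{2k}_c(X,L_\chi)=H^{2k}(X,L_\chi)=\bigoplus_PH(P,\chi)\otimes H_P ,
\end{equation}
and $\dim H(P,\chi)$ is the Euler characteristic of $P$. For torsion $\chi$ this is a decomposition of pure complex Hodge structures. We only consider characters for which (\ref{decomp}) holds, and we omit the $P$ with Euler characteristic zero. Call $P$ \emph{punctual} if its support is a point, and \emph{spanning} if its support lies in no translate of a proper subtorus.

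We identify perverse sheaves with regular holonomic $\mathcal D$-modules. The Mellin transform $\M(P)=\CC(s)\otimes_{\CC[s]}\Gamma(T,P)$, where $s_j=-t_j\partial_{t_j}$, is a finite dimensional $\CC(s)$-space on which the $t_j$ act as shifts (cf. \cite{LSab}). It is a localization. So it is exact, each shift invariant subspace comes from a subobject, and distinct simple $P$ with $\M(P)\neq0$ have distinct simple transforms. The fiber of $\M(P)$ at a general rational $\alpha\in\Delta$ is $H(P,\alpha)$.

Over $\CC(s)$ no residue is an integer, so
$$\cH_m:=\M(M^{2k}\otimes\Pol_m)=\HH^{2k}(C_m(\Delta,s))$$
for every $\Delta$. Each polytope therefore defines a filtration $F_\Delta$ on the same space $\cH_m$. By (\ref{shift}) the subspace
$$\N^w_m=\bigcap_\Delta F^w_\Delta\cH_m$$
is shift invariant.

\begin{lemma}\label{two}
If $P$ is not punctual, there are integers $a<b$ and polytopes $\Delta,\Delta'$ such that $Gr^a_FH(P,\alpha)\ne0$ and $Gr_F^bH(P,\beta)\neq0$ for all rational $\alpha\in\Delta$ and $\beta\in\Delta'$ outside a hypersurface.
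\end{lemma}

\begin{proof}
We may assume that $t_1$ is not constant on the support of $P$. Let $\chi_0$ be a general torsion character of the torus with coordinates $t_2,\dots,t_r$, and put $P'=Rt_{1*}(P\otimes L_{\chi_0})$. On a compactification where $f_1$ extends to a map to $\PP^1$, the character $\chi_0$ is non-trivial around every boundary component not lying over $0$ or $\infty$. Hence $P'=Rt_{1!}(P\otimes L_{\chi_0})$, so $P'$ is pure and, $t_1$ being affine, perverse.

A punctual summand of $P'$ could occur only at one of finitely many points independent of $\chi_0$. Let $\iota$ be the inclusion of the fiber of $t_1$ over such a point. Then $\iota^!P[1]$ is perverse, so $H^0(\iota^!P\otimes L_{\chi_0})=0$ by generic vanishing. Thus $P'$ has no punctual summand. Its Euler characteristic is positive. So it has a summand $j_*V[1]$, where $V$ is an irreducible polarizable variation on an open part of $\CC^*$ which does not extend to a local system on $\CC^*$.

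Let $a\le b-1$ be the lowest and the highest Hodge indices of $V$. Let $\mathcal F_x$ be the subbundle $F^{b-1}$ of the extension of $V\otimes L_x$ to $\PP^1$ with residues in $(-1,0]$. By \cite{Zucker},
$$\dim Gr^b_FH^1(\PP^1,j_*(V\otimes L_x))=h^0(\mathcal F_x\otimes\Omega^1_{\PP^1})\ge\deg\mathcal F_x-{\rm rk}\,\mathcal F_x .$$
The degree of $\mathcal F_x$ is the parabolic degree of $F^{b-1}V$ plus the sum of the absolute values of its local exponents. At $0$ and at $\infty$ each absolute value has mean $1/2$ over $x\in[0,1]$. So the mean of the right hand side is the parabolic degree plus the contributions of the points of $\CC^*$.

The parabolic degree is non-negative, and it vanishes only if $F^{b-1}V$ is flat (cf. \cite{Peters}). In that case $V$ is unitary and has a non-zero exponent at some point of $\CC^*$. The mean is therefore positive, and $Gr^b_F\ne0$ for $x$ in an interval. The same argument for the dual of $V$ gives $Gr_F^a\neq0$ on an interval.

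There are finitely many possibilities for $a,b$ and for polytopes in the unit cube meeting these intervals. One of them occurs for a Zariski dense set of exponents of $\chi_0$. Finally, outside a hypersurface in $\Delta$, the Hodge numbers of $H(P,\alpha)$ are those given by $F_\Delta$ on $\M(P)$. This proves the lemma.
\end{proof}

Now consider $f\times f:X\times X\to T\times T$. Since $M^{2n-2k}$ is dual to $M^{2k}$, the sheaf $M^{2n}$ of this map contains $(P\boxtimes P^\vee)\otimes\End(H_P)(-n)$. Define its \emph{diagonal summand}
$$Q^{\rm diag}=\bigoplus_{P\ {\rm spanning}}(P\boxtimes P^\vee)\otimes{\rm id}_{H_P}(-n).$$
The normalized traces on the algebras $\End(H_P)$ give a canonical idempotent with image $Q^{\rm diag}$. Being canonical, it is defined over $\QQ$.

\begin{prop}\label{moving}
a) If $w>n$, then $\lead(\N^w_m)\subset\cH_0\otimes\Sym^m$ has zero component along every spanning $P$.

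b) For the map $f\times f$ and the degree $2n$, one has $\M(Q^{\rm diag})\cap\N_0^n=0$.
\end{prop}

\begin{proof}
a) Let $M'$ be the spanning part of $M^{2k}$. Then $\M(M'\otimes\Pol_m)$ and its complement in $\cH_m$ have no common composition factor, so $\N^w_m$ splits accordingly. If the claim fails, $\N^w_m$ contains the transform of a simple subobject of $M'\otimes\Pol_m$.

Such a subobject lies in $M'\otimes1$. Indeed, let a spanning $P$ be given by an irreducible local system $V$ on a smooth open part $S$ of its support. Since $\End V$ is semisimple and $\Pol_m$ is unipotent,
$$\Hom(V,V\otimes\Pol_m)=H^0(S,\Pol_m).$$
No non-trivial monomial is constant on $S$, so $\pi_1(S)$ has image of finite index in $\pi_1(T)$. Hence $H^0(S,\Pol_m)$ consists of the constants.

It follows that $F^w_\Delta\cH_m$ meets $\cH_0\subset\cH_m$. Specialize to a general rational $\alpha\in\Delta$. This contradicts the strictness of morphisms of mixed Hodge structures, since $F^wH^{2k}(X,L_\alpha)=0$.

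b) The sheaves $P\boxtimes P^\vee$ are simple and distinct. If the intersection is non-zero, it contains one of their transforms. Specializing, we get
$$\Hom(H(P,\beta),H(P,\alpha))\subset F^0$$
for general rational $\alpha,\beta$ in any two polytopes. This contradicts lemma \ref{two}.
\end{proof}

\section{Frobenius action on the polytopes}\label{frobenius}

Let $\chi\in\hat T$ have order $N$. Denote by $\QQ[\chi]$ the summand of $[N]_*\QQ$ whose complexification is the sum of the Galois conjugates of $L_\chi$, and by $\ZZ[\chi]$ the image of $[N]_*\ZZ$ in it. They are local systems of rank one over $\QQ(\chi)=\QQ(\zeta_N)$ and over $\ZZ[\zeta_N]$ respectively. Their $\ell$-adic versions are defined over $\QQ$.

Let $X$ and $f$ be defined over a finitely generated field $K\subset\CC$. Then $G_K={\rm Gal}(\bar K/K)$ acts on $H^*(X,\QQ_\ell[\chi])$, semilinearly with respect to $\zeta_N$. We call a rational class \emph{invariant} if $G_K$ fixes it for every $\ell$.

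Let $Q\subset M^{2k}$ be the image of a rational idempotent $e$. Assume the following.

\begin{itemize}
\item[(Q1)] The simple summands of $Q$ are spanning, and $\M(Q)\cap\N_0^k=0$.
\item[(Q2)] The idempotent $e$ commutes with $G_K$, and $\M(Q)$ is defined over $K$. For $\chi$ outside a proper closed subset and for embeddings $K\subset\QQ_p$, the $p$-adic comparison isomorphism matches $eH^{2k}(X,\QQ_p[\chi])$ with the sum of the de Rham subspaces $H(Q,\alpha)$ over the conjugates $\alpha$ of $\chi$.
\end{itemize}

\begin{theorem}\label{arith}
There is no generic sequence $\chi_i$ with non-zero invariant classes $\tau_i\in eH^{2k}(X,\QQ[\chi_i](k))$.
\end{theorem}

We shall use the integral comparison theorem in the following form (cf. \cite{FL} and \cite[Th. 2.6, 4.1, 5.3]{Faltings}; see also \cite{LYZ}). Let $\bar Y$ be smooth and proper over $\ZZ_p$, and let $Y$ be the complement to a relative simple normal crossing divisor. Take a logarithmic Fontaine--Faltings module with weights in $[0,m]$, or its reduction modulo $p$, and let $m+d\le p-2$. Its $d$-th logarithmic de Rham cohomology, with the Hodge filtration and the divided Frobenius maps $\varphi_w=\varphi/p^w$ on $F^w$, is a Fontaine--Laffaille module. It corresponds to the $d$-th \'etale cohomology of $Y_{\bar\QQ_p}$ with the associated coefficients. The correspondence is exact and fully faithful, and its image is closed under subrepresentations.

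This applies to $\Pol_m$. For a local lift $\phi$ of Frobenius one has $\varphi(\lambda_j)=p\lambda_j+\log(\phi(t_j)/t_j^p)$. The associated \'etale sheaf is the $m$-th symmetric power of the Kummer extension of $\ZZ_p(-1)^r$ by $\ZZ_p$.

\begin{proof}[Proof of theorem \ref{arith}]
Suppose that such a sequence exists.

{\it Step 1. Spreading out.} We consider the pairs $(m,w)=(0,k)$ and $(m,w)=(n+1,w)$ with $n+1\le w\le2n+1$. Choose a cube $B$ with integral vertices so large that the polytopes in $B$ already cut out each $\N^w_m$. By (Q1) and proposition \ref{moving}(a),
\begin{equation}\label{star}
y\in\bigcap_{\Delta\subset B}F^w_\Delta\cH_m,\quad\lead(y)\in\M(Q)\otimes\Sym^m\quad\Longrightarrow\quad\lead(y)=0 .
\end{equation}
Let $C^+_m(s)$ be the complex formed with a line bundle $\cO(bD)$ containing all $\cL_\Delta$, $\Delta\subset B$.

By generic freeness there are a finitely generated ring $R$ with fraction field $K$ and a polynomial $g\in R[s]$, one of whose coefficients is a unit, with the following properties.

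\begin{itemize}
\item The pair $(\bar X,D)$ extends to a smooth projective pair over $R$, and the $f_j$ are units off $D$.
\item The hypercohomology of all $Gr_FC_m(\Delta,s)$ is free over $R$.
\item Over $R[s,1/g]$, the complexes $C^+_m$ and $F^wC_m(\Delta)$ have free hypercohomology, and the maps $C_m(\Delta)\to C_m^+$, $\Delta\subset B$, are quasi-isomorphisms.
\item The subspaces $F^w_\Delta$ and $\M(Q)$ extend to direct summands over $R[s,1/g]$, and (\ref{star}) holds in every fiber.
\end{itemize}

{\it Step 2. Choice of the prime.} By \cite{Cassels}, $R$ embeds in $\ZZ_p$ for infinitely many $p$. Discarding finitely many, we may assume that $p>3n+3$ and that $e$ is induced by an endomorphism of $Rf_*\ZZ_{(p)}$. We may also assume that for each $\Delta$ there is $h\in\ZZ^r$ with
\begin{equation}\label{cube}
h+B\subset p\Delta,\qquad g(-h)\not\equiv0\pmod p .
\end{equation}
Indeed, $p\Delta$ contains a cube whose side grows with $p$, while $\deg g$ is fixed.

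For one of these primes, the prime-to-$p$ parts $\chi_i'$ of the $\chi_i$ contain a generic subsequence. Otherwise take $r+1$ of them, $p_0,\dots,p_r$. After passing to a subsequence there are $\gamma_j\ne0$ such that every $\chi_i(\gamma_j)$ has order a power of $p_j$. A non-trivial relation $\sum c_j\gamma_j=0$ then gives $\chi_i(c_j\gamma_j)=1$ for all $i$ and $j$, contrary to genericity.

We fix such a prime, such a subsequence and an embedding $R\subset\ZZ_p$. For large $i$ the exponents $\alpha\in(0,1)^r$ of the conjugates of $\chi'_i$ are $p$-integral and lie on no wall. They are permuted by multiplication by $p$ modulo $\ZZ^r$.

{\it Step 3. Frobenius depends only on the polytope.} The cyclic cover attached to $\chi'_i$ is tame. It has a toroidal compactification which is smooth over $\ZZ_p$ and logarithmically \'etale over $\bar X$. So the comparison theorem matches
$$H^d(X,\ZZ_p[\chi_i']\otimes\Pol_m)\qquad\text{with}\qquad\bigoplus_\alpha\HH^d(C_m(\Delta_\alpha,\alpha)),$$
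where $\Delta_\alpha$ is the polytope containing $\alpha$. The same holds modulo $p$. These modules are free, because the Hodge spectral sequence has free $E_1$ term and degenerates over $\QQ_p$. Frobenius maps the summand $\alpha$ to the summand $p\alpha$.

Up to walls, $p\Delta$ is a union of polytopes $\Delta'$, and for each of them $\cL_\Delta^{p}\subset\cL_{\Delta'}$. We claim that there is a map
$$\Phi_\Delta:\HH^{2k}(Gr^w_FC_m(\Delta)/p)\longrightarrow\HH^{2k}\big((\Omega^\bullet(\log D)\otimes\cL^p_\Delta\otimes\Pol_m,\nabla)/p\big),$$
\emph{independent of $\alpha\in\Delta$}, with the following property. If $p\alpha\in\Delta'$ and $z\in F^w\HH^{2k}(C_m(\Delta,\alpha)/p)$, then
\begin{equation}\label{rule}
\varphi_w(z)\ \text{is the image of }\Phi_\Delta(gr^wz)\ \text{under }\cL_\Delta^p\subset\cL_{\Delta'} .
\end{equation}
Note that $C_m(\Delta',p\alpha)/p=C_m(\Delta',0)/p$.

To see this, cover $\bar X$ by affine charts with logarithmic lifts $\phi$ of Frobenius. Compute the cohomology by the \v Cech--de Rham complex of the logarithmic divided power envelopes of the multiple diagonals. The lifts extend uniquely to the cover, and
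$$\phi(f^\alpha)=f^{p\alpha}\prod_j\big(\phi(f_j)/f_j^p\big)^{\alpha_j}\equiv f^{p\alpha}\pmod p .$$
So a cochain $\eta$ in $F^w$ with coefficients in $\cL_\Delta\otimes\Pol_m$ satisfies
$$\varphi_w(\eta f^\alpha)\equiv\varphi_w(\eta)f^{p\alpha}\pmod p,$$
and $\varphi_w(\eta)$ has coefficients in $\cL^p_\Delta\otimes\Pol_m$. Modulo $p$ the map $\varphi_w$ kills $F^{w+1}$.

The exponent $\alpha$ enters the differentials only through $\sum\alpha_j\,d\log f_j$ and the transition factors $(f(x')/f(x))^\alpha$. These act as $0$ and $1$ respectively on $Gr^w_F$. Their analogues for $p\alpha$ are $0$ and $1$ modulo $p$. Thus the source, the target and the map are independent of $\alpha$, as claimed. For $m=0$ this is the map of \cite{DI} tensored with $\cL_\Delta$.

{\it Step 4. An eigenvector modulo $p$.} We drop the index $i$. If $\chi=\chi'$, put $m=0$ and $\varpi=p$. Otherwise let $\chi/\chi'$ have order $p^c$, and put
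$$m=n+1,\qquad\varpi=\sum_{j=1}^{m+1}(-1)^{j-1}(\zeta_{p^c}-1)^j/j .$$
In both cases $\varpi$ is a uniformizer in each factor of $\ZZ_p\otimes\ZZ[\zeta_N]$, and $\ZZ_p[\chi]/\varpi=\FF_p[\chi']$. By step 3, $\FF_p[\chi']$ has the generic Betti numbers, and so does $\chi$. Hence $H=H^{2k}(X,\ZZ_p[\chi](k))$ is torsion free and $H/\varpi=H^{2k}(X,\FF_p[\chi'](k))$.

Write $\tau=\varpi^j\tau'$ with $\tau'\in H-\varpi H$ and $j\in\ZZ$. The reduction $\bar\tau'$ is a non-zero element of $eH^{2k}(X,\ZZ_p[\chi'](k))/p$. If $m=0$ it is fixed by $G_K$, and we put $z=\bar\tau'$.

Let $m=n+1$, and let $\omega$ be the cyclotomic character modulo $p$. Since $\varpi$ is a truncated logarithm,
$$\sigma(\varpi)\equiv\omega(\sigma)\varpi\pmod{\varpi^{m+2}}\qquad(\sigma\in G_K).$$
So $G_K$ acts on $\tau'$ modulo $\varpi^{m+1}$ through $\omega^{-j}$. The sheaf $\ZZ_p[\chi/\chi']/\varpi^2$ is the Kummer extension of $\FF_p$ by $\FF_p(1)$ attached to a monomial $t^\theta$ with $\theta\not\equiv0\pmod p$. The sheaf $\ZZ_p[\chi/\chi']/\varpi^{m+1}$ is its $m$-th symmetric power. It is therefore the subsheaf of $\Pol_m(m)/p$ formed by the polynomials in $\theta\cdot\lambda$. Let $z$ be the resulting image of $\tau'$.

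Forgetting Tate twists, in both cases we obtain a class
$$z\in H^{2k}(X,\FF_p[\chi']\otimes\Pol_m)$$
on which $G_K$ acts by a power of $\omega$, and $\lead(z)$ is a non-zero multiple of $\bar\tau'\otimes(\theta\cdot\lambda)^m$. The line spanned by $z$ corresponds to a Fontaine--Laffaille submodule of rank one, of some weight $w\le m+n$, on which $\varphi_w=1$. If $m=0$ then $w=k$. If $m=n+1$ then $w\ge m$, because the target of $\lead$ has weights $\ge m$. Passing to a subsequence, we fix $(m,w)$.

Decomposing a generator of this submodule, we get
$$z_\alpha\in F^w\HH^{2k}(C_m(\Delta_\alpha,\alpha)/p),\qquad\varphi_w(z_\alpha)=z_{p\alpha},$$
where exponents are reduced modulo $\ZZ^r$ by (\ref{shift}). Call $\alpha$ \emph{active} if $\lead(z_\alpha)\ne0$. The inactive exponents are stable under the permutation $\alpha\mapsto p\alpha$, hence so are the active ones.

The comparison is equivariant for the covering group over an unramified extension of $\ZZ_p$. So the active exponents correspond to the characters of that group occurring in $\bar\tau'$. These form a non-empty $G_K$-stable set. Their proportion is therefore at least $1/[K\cap\bar\QQ:\QQ]$, independently of $i$.

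{\it Step 5. A forbidden transition.} A \emph{state} is a pair $(\Delta,u)$ with $\Delta\subset(0,1)^r$ and $u\in\HH^{2k}(Gr^w_FC_m(\Delta)/p)$. There are finitely many states, because the residue field is $\FF_p$. Call a polytope $\Delta'\subset p\Delta$ \emph{allowed} for $(\Delta,u)$ if, for some $i$, there is an active $\alpha\in\Delta$ with $gr^wz_\alpha=u$ and $p\alpha\in\Delta'$. By (\ref{rule}), the state of $z_{p\alpha}$ is determined by $(\Delta,u)$ and $\Delta'$.

We claim that each state has a polytope which is not allowed. Take $h$ as in (\ref{cube}), and suppose that all $\Delta'\subset h+B$ are allowed. Let $y$ be the image of $f^h\Phi_\Delta(u)$ in $\HH^{2k}(C^+_m(-h)/p)$. This single class is the image of some $z_{p\alpha}$ with $p\alpha\in\Delta'$, for each of these $\Delta'$. Hence $y\in F^w_{\Delta'-h}$ for all $\Delta'-h\subset B$, and $\lead(y)\ne0$.

Moreover, $\beta=p\alpha-h$ is a $\ZZ_p$-point of $R[s,1/g]$ reducing to $-h$. The fiber of $\M(Q)$ at $\beta$ is the saturated lattice in $H(Q,\beta)$. By (Q2) these lattices correspond to the direct summand $eH^{2k}(X,\ZZ_p[\chi'_i])$. So $\lead(y)$ lies in the fiber of $\M(Q)\otimes\Sym^m$. This contradicts (\ref{star}) in the fiber at $-h$.

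{\it Step 6. Counting.} For $x\in(0,1)^r$ put $x_0=x$ and $x_{l+1}=px_l$ modulo $\ZZ^r$. Let $W_j$ be the set of $x$ such that, starting from some state over the polytope of $x$, the polytopes of $px_0,\dots,px_{j-1}$ are successively allowed. It is a finite union of convex polyhedra, and it contains all active exponents.

By step 5, each transition removes at least a fixed fraction $\delta>0$ of the volume. Therefore
$${\rm vol}\,W_j\le\#\{\text{states}\}\cdot(1-\delta)^j .$$
By equidistribution, the proportion of conjugates of $\chi_i'$ lying in $W_j$ tends to ${\rm vol}\,W_j$ as $i\to\infty$. For large $j$ this contradicts the lower bound of step 4.
\end{proof}

\section{Translated subgroup theorem for absolute Hodge classes}\label{translated}

Call a $\QQ(\chi)$-subspace $A\subset H^{2k}(X,\QQ[\chi](k))$ \emph{stable} if it consists of Hodge classes and $A\otimes\QQ_\ell$ is preserved by $G_K$ for all $\ell$. The absolute Hodge classes form a stable subspace (cf. \cite[I, Prop. 2.9]{DMOS}). The projections of (\ref{decomp}) onto its punctual part and onto its spanning part are rational, preserve Hodge types and commute with $G_K$.

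\begin{theorem}\label{punctual}
Let $f$ be proper, let $\chi_i$ be a generic sequence, and let $A_i\subset H^{2k}(X,\QQ[\chi_i](k))$ be stable. Then $A_i$ lies in the punctual part of (\ref{decomp}) for large $i$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. We may pass to subsequences and replace $K$ by a finitely generated extension.

{\it Step 1. Summands which are not spanning.} Let $P$ be non-punctual and supported in a translate $cT'$ of a proper subtorus. Let $X'$ be a resolution of $f^{-1}(cT')$, viewed as a variety proper over $T'$. By proper base change, $H(P,\chi)\otimes H_P$ injects into $H^{2k}_c(f^{-1}(cT'),L_\chi)$. It has the highest possible weight $2k$, so it also injects into $H^{2k}_c(X',L_\chi)$ (cf. \cite[8.2]{HodgeIII}). The pull-back comes from a map of complexes on $T$, so it respects the $P$-isotypic parts.

Let $\psi_i$ be the restriction of $\chi_i$ to $T'$. This sequence is generic. On $cT'$ the sheaf $\QQ[\chi_i]$ is the tensor product, over $\QQ(\psi_i)$, of $\QQ[\psi_i]$ and the stalk $\QQ[\chi_i]_c$. Contracting the pull-back of $A_i$ with all linear forms on this stalk gives a stable subspace for $X'\to T'$. It is punctual by induction. Hence $A_i$ has no component along $P$.

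{\it Step 2. Invariant Hodge classes are punctual.} Let $v_i$ be invariant Hodge classes. The spaces $\QQ(\chi_i)v_i$ are stable, so by step 1 it suffices to exclude non-zero $v_i$ in the spanning part.

The group $H^*(X,\QQ[\chi_i])$ is a summand of the cohomology of a projective variety with quotient singularities, finite over $\bar X$. The Lefschetz decomposition and the Hodge--Riemann relations therefore give an invariant class $v_i^*$ of degree $2n-2k$ with $\langle v_i,v_i^*\rangle\ne0$. Along a subsequence, there is a spanning $P$ such that the components
$$v_{i,P}\in H(P,\chi_i)\otimes H_P,\qquad v^*_{i,P}\in H(P,\chi_i)^\vee\otimes H_P^\vee$$
have non-zero pairing. Let $S_i\subset H_P$ and $S_i^*\subset H_P^\vee$ be the smallest subspaces containing the second factors of these tensors. Then $S_i$ is not orthogonal to $S_i^*$.

The decreasing spaces $\sum_{j\ge l}S_j^*$ stabilize. So for each large $i$ there are arbitrarily large $j$ such that $S_i$ is not orthogonal to $S_j^*$. For such $j$ the contraction of $v_{i,P}\otimes v_{j,P}^*$ over $H_P$ is non-zero. Taking $j=j(i)$ large enough, we make $\chi_i\boxtimes\chi_j^{-1}$ a generic sequence for $T\times T$.

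Let $e$ be the canonical idempotent of $Q^{\rm diag}$. It commutes with $G_K$, which acts on $\End(M^{2k})\otimes\QQ_\ell$ by algebra automorphisms preserving the spanning part. Thus $e(v_i\otimes v_j^*)$ has a non-zero invariant component in
$$eH^{2n}(X\times X,\QQ[\chi_i\boxtimes\chi_j^{-1}](n)).$$
This contradicts theorem \ref{arith} for $f\times f$, once its hypotheses are checked. Condition (Q1) is proposition \ref{moving}(b).

For (Q2), enlarge $K$ so that $\M(Q^{\rm diag})$ is defined over it. Let $Z$ be the union of the supports of the non-spanning $P$. By \cite[8.6]{CG},
$$\E:=H^{BM}_{2n}(X\times_TX)(-n)=\End(Rf_*\QQ).$$
This algebra acts on (\ref{decomp}) through the whole of $\prod_P\End(H_P)$. The classes supported over $Z$ give exactly the non-spanning factors. Hence the $Q^{\rm diag}$-part consists of those maps
$$H^{2k}(X,L_{\psi})\to H^{2k}(X,L_\chi)$$
which commute with $\E$ and are annihilated by the classes supported over $Z$.

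Since (\ref{decomp}) is pure, it is enough to use classes of lowest weight in these two conditions. Those come from the cohomology classes $\xi$ of a resolution of $X\times_TX$, or of its part over $Z$ (cf. \cite[8.2]{HodgeIII}). They act by $x\mapsto q_{1*}(\xi\cup q_2^*x)$, where $q_1,q_2$ are the projections. So the $Q^{\rm diag}$-part is the kernel of a map built from pull-backs, cup products and proper push-forwards between smooth $K$-varieties. The comparison isomorphism respects these operations \cite{Faltings}, which gives (Q2).

{\it Step 3. The projector onto a stable subspace.} We may assume that $A_i\ne0$ has no punctual component, and seek a contradiction.

The stabilizer of each $P$ under translations is finite, since its Euler characteristic is not zero. Let $d$ kill all these stabilizers. Replace $f$ by $f^d$, the $\chi_i$ by $d$-th roots, and the $A_i$ by their extensions of scalars. A translation fixing a simple summand of $[d]_*P$ lifts to one which takes $P$ to its translate by a $d$-torsion point. So all the stabilizers are now trivial.

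Let $\pi_i$ be the orthogonal projector onto $A_i$ for the polarization. It is $\QQ(\chi_i)$-linear, of type $(0,0)$ and $G_K$-equivariant. It is thus an invariant Hodge class in
$$H^{2n}_c(X\times X,\QQ[\chi_i](n))=H^{2n}(X\times X,\QQ[\chi_i](n)),$$
where $X\times X$ is mapped to $T$ by $f(x)/f(x')$. Extend this class by zero to a smooth partial compactification which is proper over $T$, and apply step 2 there. We find that $\pi_i$ is a sum of classes supported on finitely many fibers $\{f(x)=cf(x')\}$.

By \cite[8.6]{CG}, a class supported on such a fiber acts through a morphism $c_*Rf_*\CC\to Rf_*\CC$. As the stabilizers are trivial, only $c=1$ contributes to the diagonal block of $\pi_i$ on $H(P,\chi_i)\otimes H_P$. That block is therefore $1\otimes\beta$ with $\beta\in\End(H_P)$. The trace of $\pi_i$ is not zero, so $\beta\ne0$ for some non-punctual $P$. Both $H_P$ and $\beta$ are defined over $\bar\QQ$. Take a non-zero vector $u\in{\rm Im}\,\beta$ defined over $\bar\QQ$.

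The space $H(P,\chi_i)\otimes u$ lies in the projection of $A_i\otimes\CC$ to the $P$-part, so it has type $(k,k)$. It follows that $u$ has a pure Hodge type, and that $H(P,\chi_i)$ has a single Hodge index $q$.

For each Hodge type, the $\bar\QQ$-vectors of $H_P$ of that type form a $\bar\QQ$-subspace. Let $E$ be a number field over which the decomposition of $M^{2k}$ and all these subspaces are defined. It does not depend on $i$. For $\sigma\in{\rm Gal}(\bar\QQ/E)$ the vector $\sigma u$ has the same type as $u$. Since $A_i$ is rational, $H(P,\sigma\chi_i)\otimes\sigma u$ again has type $(k,k)$. So all the spaces $H(P,\sigma\chi_i)$ have the same single Hodge index $q$. For large $i$ this contradicts lemma \ref{two}, because the $\sigma\chi_i$ equidistribute.
\end{proof}

\begin{proof}[Proof of theorem \ref{fibers}]
Absolute Hodge classes extend to partial compactifications, so we may assume that $f$ is proper. Let $\Sigma$ be the union of the supports of the punctual summands. By theorem \ref{punctual}, the characters having a non-punctual absolute Hodge class contain no generic sequence. Hence they lie in a finite union $\Theta$ of proper algebraic subgroups.

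Let $\chi\notin\Theta$ have order $N$. The absolute Hodge classes in $H^{2k}(X,\QQ[\chi](k))$, viewed on $X_N$, vanish off the preimage of $f^{-1}(\Sigma)$. By \cite[8.2.8]{HodgeIII}, applied to a compactification of $X_N$, they are Gysin images from a resolution of that preimage. By the semisimplicity of motives for absolute Hodge cycles \cite[II, 6.5]{DMOS}, they are images of absolute Hodge classes. The preimage is a disjoint union of copies of $f^{-1}(\Sigma)$, and projecting to the $\chi$-eigenspace proves the theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Since $H^1(\bar X,\QQ)=0$, every class in $H^1(X,\ZZ)$ comes from a unit on $X$. So every torsion translate of a subtorus has the form $\chi_0\cdot f^*\hat T$ for some $f:X\to T$ with $f^*$ injective.

Apply theorem \ref{fibers} to a finite \'etale cover of $X$ on which $\chi_0$ is trivial. We obtain a smooth variety $V$, proper over $X$, on which all $\chi_0\chi$ are trivial. For torsion $\chi\notin\Theta$, the space $\A^k(X,L_{\chi_0\chi})$ is the image of the Gysin map from the fixed space $\A^*(V)\otimes\CC$.

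This map is the specialization at $\chi$ of a map of finite free complexes over $\CC[\hat T]$. Its rank is therefore constant on a dense Zariski open set. By \cite{Laurent}, $\dim\A^k$ is constant on the torsion points of $\chi_0\cdot f^*\hat T$ outside finitely many torsion translates of smaller subtori. Start with the components of $\Char\pi_1(X)$ and use induction on the dimension.
\end{proof}

\begin{proof}[Proof of corollary \ref{periodic}]
a) For any $X$ and $f$, the last proof applies to the torsion translates of subtori of $\hat T$. One has
$$\dim\A^k(X_N)=\sum_{\chi^N=1}\dim\A^k(X,L_\chi).$$
A torsion translate of a $d$-dimensional subtorus contains $N^d$ points with $\chi^N=1$ if $N$ is divisible by a certain integer, and none otherwise.

b) On a translate of positive dimension the map $f$ is not constant. So $\dim V\le3$, and the Hodge conjecture holds for a compactification of $V$. Only the finitely many translates of dimension zero remain.
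\end{proof}

\section{Examples}

\subsection{Subvarieties of tori}
Let $X\subset T$ be smooth, closed and connected, of dimension $n\ge1$. The complement to an essential arrangement of hyperplanes is an example. There is no punctual summand. So $\A^k(X,L_\chi)=0$ outside finitely many proper algebraic subgroups, and
$$\dim\A^k(X_N)=O(N^{r-1}).$$
In contrast, $b_n(X_N)/N^r$ tends to the absolute value of the Euler characteristic of $X$.

Suppose in addition that this Euler characteristic is not zero and that no non-trivial translation preserves $X$. Apply theorem \ref{fibers} to the map $X\times X\to T$ given by $x/x'$. Its only fiber of dimension $n$ is the diagonal. Hence, outside finitely many proper algebraic subgroups, every $\QQ(\chi)$-linear absolute Hodge endomorphism of $H^n(X,\QQ[\chi])$ is a scalar. This motive with coefficients in $\QQ(\chi)$ is then simple, however special the moduli of $X$ may be.

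\subsection{Cyclic multiple planes}
Let $g(x,y)$ be any non-constant polynomial, let $X=\{g\ne0\}\subset\CC^2$ and $f=g$. Here $\Theta$ is finite. Apart from finitely many eigenspaces, the divisor classes on the surfaces $z^N=g(x,y)$, $z\ne0$, come from the components of finitely many curves $g=c$. The Picard number is a linear function of $N$ plus a periodic one. For Mordell--Weil groups, the corresponding finiteness is proved in \cite{MW}.

\end{document}
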